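\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An exact relation between two-level systems and soft modes in interacting glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-level systems (TLS) and quasi-localized modes (QLMs) both become rare in stable glasses. A soft-potential argument gives $n_0\propto D_L(\omega_0)f(\omega_0)$ for the density of TLS, where $D_L$ is the density of QLMs. It assumes independent quartic modes and leaves the fraction $f$ of symmetric double wells undetermined. We derive an exact relation for the lowest state of a solid with random local stiffnesses and forces, for arbitrary interactions and anharmonicity. With $D_L$ defined by the local linear response, $f=d\ln D_L/d\ln\omega-3-2m\omega^2\sigma$, where $\sigma$ is a logarithmic derivative of the disorder distribution. If the fourth derivative of the energy is bounded, the soft-potential value of $n_0$ is a sharp upper bound at any coupling strength. A similar bound holds at finite energy for all system sizes. Equilibration at a parent temperature $T_p$ adds to $\sigma$ an explicit term with prefactor $1/T_p$. The spectrum alone gives no lower bound: all TLS can be removed without changing it.
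\end{abstract}
\maketitle

\paragraph{Introduction:}
Near $1\,$K, the thermal and acoustic properties of a glass are governed by two-level systems (TLS), small groups of atoms that tunnel between two minima of almost equal energy \cite{AHV,Phillips}. Their density $n_0$ depends on preparation. It is strongly reduced in vapor-deposited films \cite{Queen,Perez} and in computer glasses equilibrated at a low parent temperature $T_p$ \cite{Khomenko20,Mocanu}. Since TLS limit the coherence of superconducting qubits \cite{Muller}, one would like to predict $n_0$ from harmonic properties, which are much easier to obtain than pairs of minima.

The natural candidates are the quasi-localized modes (QLMs), with density $D_L(\omega)=A_4\omega^4$ \cite{Lerner21}. The \textit{soft-potential} model derives both excitations from independent quartic oscillators \cite{Ilyin,Parshin94}. Within it, Ji \cite{Ji} obtained $n_0\propto D_L(\omega_0)f(\omega_0)$, where $\omega_0$ is the typical frequency of a TLS and $f$ is the fraction of symmetric double wells, which had to be estimated numerically.

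Other results put this relation in doubt. A quartic expansion along a soft mode describes real double wells poorly \cite{Khomenko21}. In a model metallic glass the two densities are correlated but not proportional \cite{Mocanu}. Cang and Wang \cite{Cang} report that the number of TLS grows as a power $1.53$ of the soft-mode density. They also find that TLS sit on particles of low local stiffness but rarely follow a single QLM. Festi et al.~\cite{Festi} measured a fivefold drop of $n_0$ with no change in the $\omega^4$ term of the spectrum, although they attribute most of that term to sound damping. Interactions have been treated by scaling arguments \cite{Parshin07} and in mean field \cite{Kuhn,Folena,Maimbourg}. We know of no relation between the two densities that is exact in an interacting system.

In this paper we derive one, Eqs.~(\ref{main}) and (\ref{f}). It determines $f$ from data at a single minimum, and it needs no reaction coordinate, quartic truncation or weak coupling. We then turn the formula of Ref.~\cite{Ji} into a sharp inequality, show how $T_p$ enters, and prove that $A_4$ does not determine $n_0$.

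\paragraph{Model:}
Let $x$ be a configuration in the metabasin $\Omega$ explored by the glass. Let $u_b(x)$, $b=1,\dots,B$, be local variables such as particle coordinates, bond lengths or bond angles. The energy is
\begin{align}
U(x)=V(x)+\sum_b\left[\tfrac12k_bu_b(x)^2-h_bu_b(x)\right].
\label{U}
\end{align}
$V$ is any smooth confining function. It contains all anharmonicity and all interactions, of any range and strength. The stiffnesses and forces have a continuously differentiable joint density $p(k,h)$, with arbitrary correlations. The glass occupies the lowest minimum $x$ of $U$, and brackets denote the disorder average. Regularity conditions are listed in the Supporting Information (SI). This class includes the soft-potential model, coupled oscillators with random stiffnesses and fields, and networks with random spring constants and rest lengths.

With $H$ the Hessian at $x$ and $m$ the particle mass, we define
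\begin{align}
\lambda_b&\equiv m\omega_b^2\equiv\left(\nabla u_b\cdot H^{-1}\nabla u_b\right)^{-1},\\
D_L(\omega)&\equiv\frac1B\sum_b\av{\delta(\omega-\omega_b)}.
\end{align}
$\lambda_b$ is the stiffness felt by a force on $u_b$ when the rest of the solid relaxes. For independent oscillators, $D_L$ is the usual density of modes. In general, a QLM makes $\omega_b$ small on its core, and such local responses are a standard probe of QLMs \cite{Rainone,Suda}. We return to the normal-mode spectrum in Eq.~(\ref{hessian}).

Let $y$ be the second-lowest minimum, $\epsilon=U(y)-U(x)$ the asymmetry, and $d_b=u_b(y)-u_b(x)$. The density of symmetric double wells, weighted by the squared jump, is
\begin{align}
\mathcal P(\omega)\equiv\frac1B\sum_b\av{\delta(\epsilon)\,d_b^2\,\delta(\omega-\omega_b)},
\end{align}
where $\delta(\epsilon)$ extracts the probability density at $\epsilon=0^+$.

To compute $\mathcal P$, we attach to $u_b$ a spring of stiffness $t$ whose rest position is the current value $u_b(x)$. Up to a constant, this is the shift
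\begin{align}
(k_b,h_b)\to\big(k_b+t,\;h_b+t\,u_b(x)\big),
\label{shift}
\end{align}
so it stays within the model. It has three exact effects: $x$ remains stationary, $\lambda_b$ increases by $t$, and any other configuration is raised by $td_b^2/2$ relative to $x$.

Let $z$ label the lines traced by Eq.~(\ref{shift}), and use $\lambda=\lambda_b$ as the coordinate along each line. By the third effect, $x$ is the lowest state on a half-line $\lambda\ge c(z)\ge0$. If $c>0$, the end of this half-line is a symmetric double well. The Jacobian from forces to positions is $\det H$, which is proportional to $\lambda$ on each line. For any observable $F$ we therefore have (see SI)
\begin{align}
\av{F}&=\int d\mu(z)\int_{c(z)}^\infty d\lambda\;\lambda\,q(z,\lambda)\,F,
\label{measure}\\
\tfrac12d_b^2\,\delta(\epsilon)&=\delta\big(\lambda-c(z)\big)\qquad(\lambda>0).
\label{end}
\end{align}
Here $\mu$ is a positive measure and $q$ is the value of $p$ on the line. Hence $\partial_\lambda q=\sigma_bq$, with
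\begin{align}
\sigma_b\equiv\left(\frac{\partial}{\partial k_b}+u_b\frac{\partial}{\partial h_b}\right)\ln p .
\label{sigma}
\end{align}

By Eq.~(\ref{measure}), the probability density of $\lambda_b$ is $\lambda\phi_b(\lambda)$, where $\phi_b(\lambda)=\int_{c\le\lambda}q(z,\lambda)\,d\mu$. Inserting $q(z,\lambda)=q(z,c)+\int_c^\lambda\sigma_bq\,d\lambda'$ gives
\begin{align}
\phi_b(\lambda)=M_b(\lambda)+\av{\frac{\sigma_b}{\lambda_b}\one[\lambda_b\le\lambda]},
\label{balance}
\end{align}
where $M_b(\lambda)=\int_{c\le\lambda}q(z,c)\,d\mu$ is nondecreasing. By Eq.~(\ref{end}), its increments count symmetric double wells with the weight $d_b^2/2\lambda_b$.

We now average over $b$ and drop the index. Then
\begin{align}
\phi=\frac{D_L(\omega)}{2m^2\omega^3},\qquad dM=\frac{\mathcal P(\omega)}{2m\omega^2}\,d\omega .
\label{dictionary}
\end{align}
Let $\sigma(\omega)$ be the mean of $\sigma_b$ over the variables with $\omega_b=\omega$. Differentiating Eq.~(\ref{balance}) yields our main result:
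\begin{align}
\mathcal P(\omega)&=\frac{f(\omega)\,D_L(\omega)}{m\omega^2},
\label{main}\\
f(\omega)&=\frac{d\ln D_L}{d\ln\omega}-3-2m\omega^2\sigma(\omega).
\label{f}
\end{align}
It holds at every $\omega>0$ and every system size. Where $D_L$ is not differentiable, it is read in the integrated form (\ref{balance}).

For independent quartic oscillators, $f$ is exactly the fraction defined in Ref.~\cite{Ji} (see SI). In general, if $\omega^2\sigma\to0$ and the logarithmic slope of $D_L$ tends to $s$, then $f\to s-3$. The $\omega^4$ law thus gives $f(0^+)=1$ for any interaction, and it cannot hold without degenerate double wells. At a given slope, only the last term of Eq.~(\ref{f}) can make $f$ small.

The derivation builds on known ideas. The Jacobian, and the change from $\omega^3$ to $\omega^4$ in the lowest well of one oscillator, are found in Refs.~\cite{Ilyin,Gurarie}. Integrating over one diagonal entry of a random matrix is Wegner's method \cite{Wegner}. Also, $-u_b$ solves the inviscid Burgers equation in the position $h_b$ and the time $-k_b$, as in the theory of pinned manifolds \cite{Balents}. Symmetric double wells are its shocks, and Eq.~(\ref{balance}) is the analogue of the velocity-gradient equation of E and Vanden Eijnden \cite{EVE}.

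\paragraph{Bounds on the density of TLS:}
To pass from $\mathcal P$ to a number of TLS, we need to know how short a jump can be. For this we take the $u_b$ linear in $x$. We assume that, on the segment joining the two minima,
\begin{align}
\frac{d^4}{ds^4}V\big(x+s(y-x)\big)\le\chi\sum_bd_b^4 .
\label{chi}
\end{align}
This holds for on-site terms $\chi u_b^4/4!$ with arbitrary bilinear couplings. With a suitable $\chi$, it also holds for short-ranged potentials with bounded coordination and bounded fourth derivatives.

A double well that moves several variables is shared among them with the weights $w_b=d_b^4/\sum_{b'}d_{b'}^4$, which add up to one. At $\epsilon=0$, Eq.~(\ref{chi}) implies (see SI)
\begin{align}
w_b\le\frac{\chi d_b^2}{12\lambda_b}.
\label{weight}
\end{align}
As in Ref.~\cite{Ji}, we select TLS by their frequency. The tunneling amplitude $\Delta_0=W\exp[-(\omega/\bar\omega)^3]$, with $\bar\omega^3=\hbar\chi/2m^2$ and $W$ the soft-potential energy scale, must lie between the experimental cutoff and the thermal energy. This fixes a window $\omega_0<\omega_b\le\omega_\tau$, but our results hold for any window. With $\varrho$ the number of variables per unit volume,
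\begin{align}
n_0\equiv\frac{\varrho}{B}\sum_b\av{\delta(\epsilon)\,w_b\,\one[\omega_0<\omega_b\le\omega_\tau]}.
\end{align}
Equations (\ref{main}) and (\ref{weight}) then give
\begin{align}
n_0\le\frac{\varrho\chi}{12m^2}\int_{\omega_0}^{\omega_\tau}\frac{f(\omega)D_L(\omega)}{\omega^4}\,d\omega .
\label{n0}
\end{align}
Equality holds for independent quartic oscillators. In that case, changing variable to $\ln\Delta_0$ and freezing the integrand at $\omega_0$ gives back the formula of Ref.~\cite{Ji}. At given $D_L$, $\sigma$ and $\chi$, no interaction can raise $n_0$ above this value.

Suppose that $\sigma\ge0$, meaning that stiffening a soft spot makes the disorder more probable. Then Eqs.~(\ref{f}) and (\ref{n0}) give
\begin{align}
n_0\le\frac{\varrho\chi}{12m^2}\left[\frac{D_L(\omega_\tau)}{\omega_\tau^3}-\frac{D_L(\omega_0)}{\omega_0^3}\right].
\label{ceiling}
\end{align}
For $D_L=A_4\omega^4$, the bracket is $A_4(\omega_\tau-\omega_0)$. Three further bounds are proved in the SI.

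(a) \textit{Normal modes.} Let the $u_b$ be the particle coordinates and $D(\omega)$ the normalized spectrum of $H/m$. If $\sigma\ge0$ below some $\omega_1>\omega_\tau$, then
\begin{align}
n_0\le\frac{\varrho\chi}{3m^2(\omega_1^2-\omega_\tau^2)^2}\int_0^{\omega_1}\!D(\omega)\left(\frac{\omega_1^2}{\omega^2}-1\right)d\omega .
\label{hessian}
\end{align}
In particular, $D\le A_4\omega^4$ up to $\omega_1=\sqrt5\,\omega_\tau$ implies $n_0\le0.16\,\varrho\chi A_4\omega_\tau/m^2$.

(b) \textit{Finite energy.} In a large sample $\epsilon$ is tiny, and one needs a statement at fixed energy $E$. Call $b$ a core if there is a minimum $y\ne x$ with $U(y)-U(x)\le E$ whose largest jump is $|d_b|$, with size $\sum_{b'}d_{b'}^2\le\ell^2$ and participation $\sum_{b'}d_{b'}^4\le\nu d_b^4$. For every $E$ and every system size, the mean number of cores per unit volume obeys
\begin{align}
n_{\rm core}\le\frac{\varrho\chi\nu E}{6m^2}\left[\frac{D_L(\omega_\ell)}{\omega_\ell^3}+2m\!\int_0^{\omega_\ell}\!\frac{\sigma^-D_L}{\omega^2}\,d\omega\right].
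\label{finite}
\end{align}
Here $m\omega_\ell^2=\chi\ell^2/6$, and $\sigma^-(\omega)$ is the mean of $\max(-\sigma_b,0)$ at $\omega_b=\omega$.

(c) \textit{No tunneling criterion.} The density of all symmetric double wells, of any size and barrier, obeys
\begin{align}
n_{\rm all}\le-\frac{\varrho\chi}{6B}\sum_b\av{\frac{\sigma_b}{\lambda_b}},
\label{all}
\end{align}
again with equality for independent quartic oscillators.

\paragraph{Origin of the depletion:}
Consider a liquid with bare disorder $p_0$, equilibrated at $T_p$. It is trapped in metabasin $j$ with the Boltzmann probability $Z_j/Z$ and then relaxes to the lowest state there. Given $j$, this is our model with $p\propto p_0Z_j/Z$. Equation (\ref{sigma}) becomes (see SI)
\begin{align}
\sigma_b=\sigma_b^0+\frac{R_b}{2k_BT_p},
\label{parent}
\end{align}
where $\sigma_b^0$ comes from $p_0$. $R_b$ is the mean square excursion of $u_b$ from its value in the glass, computed in the whole liquid, minus the same quantity within the metabasin. Both are taken at $T_p$.

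Wherever the spectrum is quartic, we obtain
\begin{align}
f(\omega)=1-2m\omega^2\sigma^0(\omega)-\frac{m\omega^2R(\omega)}{k_BT_p}.
\label{fTp}
\end{align}
One expects $R>0$, since the liquid moves more than the glass. At fixed $\sigma^0$ and $R>0$, cooling then lowers $f$, so TLS are depleted faster than QLMs.

There is also a bound for any shape of the spectrum. If $\sigma^0\ge0$ and $R\ge R_0>0$ below $\omega_1>\omega_\tau$, then
\begin{align}
n_0\le\frac{\varrho\chi D_L(\omega_1)}{12m^2\omega_1^3}\exp\left[-\frac{mR_0(\omega_1^2-\omega_\tau^2)}{2k_BT_p}\right].
\label{arrhenius}
\end{align}
The TLS are thus suppressed by an Arrhenius factor relative to the modes at $\omega_1$.

The spectrum alone gives no lower bound on $n_0$. Take independent quartic oscillators with stiffness density $g(k)$, and a force density that is flat for $|h|\le h_0$. Let $\theta(k)\in[0,1]$ be smooth with compact support in $k<0$. Define $\tilde g=(1-\theta)g$ for $k\le0$, and for $k>0$
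\begin{align}
\tilde g(k)=g(k)+\frac{\sqrt3}{\pi}\int_2^\infty\frac{(\theta g)(-k/v)\,dv}{v(v+1)\sqrt{v-2}} .
\label{iso}
\end{align}
This replaces double wells by single wells. In the SI we show that $\tilde g$ is a probability density with exactly the same $D_L(\omega)$ as $g$ for $3(m\omega^2)^3\le\chi h_0^2$, a range that can be made as wide as desired. Yet the density of TLS at frequency $\omega$ is multiplied by $1-\theta(-m\omega^2/2)$. So $n_0$ can be reduced by any factor, or to zero, at fixed $m$, $\chi$ and spectrum. A drop of $n_0$ at constant $A_4$, as in Ref.~\cite{Festi}, is therefore compatible with a common origin of TLS and QLMs.

A superlinear dependence of the kind reported in Ref.~\cite{Cang} is also easy to obtain. Let $g=g_*e^{\sigma(k-\bar k)}$ for $k\le\bar k$, with $\bar k>0$, and let only $\sigma$ vary with preparation. The density of TLS at frequency $\omega$ then scales as $A_4^{1+m\omega^2/2\bar k}$ (see SI). This is an illustration and not a fit.

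\paragraph{Conclusion}
We have shown that (i) the weighted density of symmetric double wells is fixed by single-minimum data for arbitrary interactions, with $f$ given by Eq.~(\ref{f}); (ii) the soft-potential expression for $n_0$ is a sharp upper bound when the fourth derivative is bounded; (iii) the parent temperature enters $f$ through an explicit term, and $n_0$ can vanish at a fixed spectrum. The proportionality $n_0\propto A_4$ of Ref.~\cite{Ji} therefore survives as the inequality (\ref{ceiling}), in line with the weak correlation seen in Ref.~\cite{Mocanu}.

These results have limits. The frequency window is inherited from the one-coordinate WKB theory, and we have not proved that it captures every many-body tunneling path. Equation (\ref{finite}) selects by size instead, and Eq.~(\ref{all}) makes no selection. The degenerate pairs in $\mathcal P$ may be collective and too slow to tunnel, so Eq.~(\ref{main}) does not contradict the pseudogap of single-site double wells found in mean field \cite{Folena}. The signs of $\sigma$ and $R$ are hypotheses wherever they are used. Finally, we need randomness in $k$ and $h$. For a particle model without such parameters, assigning them to the frozen surroundings is a modeling step, as it is in the soft-potential model.

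In disordered networks all terms of Eq.~(\ref{f}) can be measured from the Hessian and the known disorder distribution. The relation could then be tested against a direct search for double wells, and used where such a search is too expensive.

\onecolumngrid
\clearpage
\begin{center}
\textbf{Supporting information -- An exact relation between two-level systems and soft modes in interacting glasses}
\end{center}

\section{Calculation of the Jacobian}

We assume the following. $\Omega\subset\mathbb R^n$ is open, with rigid motions removed. $V$ and the $u_b$ are smooth, and $x\mapsto(u_1,\dots,u_B)$ is one-to-one. The gradients $\nabla u_b$ are nonzero and span $\mathbb R^n$. The ratio $V/(1+\sum_bu_b^2)$ tends to $+\infty$ as $x$ leaves the compact subsets of $\Omega$. The density $p$ is $C^1$, and $\av{|\sigma_b|/\lambda_b}<\infty$. If $V$ or $\Omega$ is random, $p$ is the conditional density and we average over them at the end.

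The function $U_{\min}(k,h)=\min_xU$ is concave, so it is differentiable almost everywhere. At such points every lowest state has $u_b=-\partial U_{\min}/\partial h_b$, so the lowest state is unique. At fixed $k$, the set $\{(x,h):\nabla U=0\}$ is a smooth manifold because the $\nabla u_b$ span $\mathbb R^n$. Its projection on $h$ is singular exactly where $\det H=0$. By Sard's theorem, the lowest state therefore has $H>0$ almost surely. Writing $\Theta=1$ if $x$ is a lowest state and $\Theta=0$ otherwise, we get
\begin{align}
\av F=\int dk\,dh\,dx\;p(k,h)\,\delta(\nabla U)\,\det H\;\Theta\,F .
\label{KR}
\end{align}

We change variables to $\tau_b=h_b-k_bu_b(x)$, with unit Jacobian. For any configuration $y$,
\begin{align}
\nabla U(x)&=\nabla V-\sum_b\tau_b\nabla u_b,\label{grad}\\
H&=\nabla^2V-\sum_b\tau_b\nabla^2u_b+\sum_bk_b\nabla u_b\nabla u_b^{T},\label{H}\\
U(y)-U(x)&=V(y)-V(x)-\sum_b\tau_bd_b+\frac12\sum_bk_bd_b^2 .\label{diff}
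\end{align}
Fix $b$, and let $z$ collect $x$, $\tau$ and the $k_{b'}$ with $b'\ne b$. Varying $k_b$ at fixed $z$ is the shift (\ref{shift}). By Eq.~(\ref{grad}), it does not affect $\delta(\nabla U)$.

Lines on which $H$ is never positive definite carry no weight. On any other line, choose $k_b^0$ with Hessian $H^0>0$ and local stiffness $\lambda^0$. By Eq.~(\ref{H}), $H$ changes by a rank-one term. The Sherman--Morrison formula and the determinant lemma give
\begin{align}
\lambda_b=\lambda\equiv\lambda^0+k_b-k_b^0,\qquad \det H=\Lambda(z)\,\lambda,\qquad\Lambda(z)=\frac{\det H^0}{\lambda^0}>0,
\end{align}
and $H>0$ exactly when $\lambda>0$.

By Eq.~(\ref{diff}), each difference $U(y)-U(x)$ is continuous and nondecreasing in $\lambda$. Hence $\Theta=\one[\lambda\ge c(z)]$, where $c$ may be infinite. A lowest state has $H\ge0$, so $c\ge0$. Equation (\ref{KR}) becomes Eq.~(\ref{measure}) with
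\begin{align}
d\mu=\Lambda(z)\,\delta\Big(\nabla V-\sum_{b'}\tau_{b'}\nabla u_{b'}\Big)\,dx\,d\tau\prod_{b'\ne b}dk_{b'} .
\end{align}
Since $\int\lambda\phi_b\,d\lambda=1$, $\phi_b$ is finite almost everywhere. Equation (\ref{balance}) and the monotonicity of $M_b$ then show that $\phi_b$ and $M_b$ are finite everywhere.

\section{Counting symmetric double wells}

Call a point $(k,h)$ with more than one lowest state a tie. The density $\av{\delta(\epsilon)F}$ is the integral of $pF/|\nabla\epsilon|$ over the hypersurface of ties, taken once from each side, where the occupied minimum has $H>0$. It can be evaluated by sweeping one coordinate in any smooth chart. Where $H>0$, $(z,\lambda)$ is such a chart by the implicit function theorem.

Ties of three or more states do not contribute. Each lowest state supplies the supergradient $(u_b^2/2,-u_b)_{b=1,\dots,B}$ of $U_{\min}$, and three distinct points of this form are never collinear. For a concave function, the set where the superdifferential has dimension at least two is countably rectifiable of codimension two \cite{AAC}. It therefore has zero surface measure, and the partner $y$ is unique at almost every tie.

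Now take a line with $0<c(z)<\infty$. At $\lambda=c$ we have $H>0$. So there is a ball $O$ around $x$ on which $U$ is strictly convex for all $\lambda$ near $c$. The function
\begin{align}
\epsilon_O(\lambda)=\min_{y\notin O}\,[U(y)-U(x)]
\end{align}
is continuous, negative for $\lambda<c$ and nonnegative for $\lambda\ge c$. It vanishes at $c$, so this point is a tie. Just above $c$ the minimum is not attained on the boundary of $O$, hence $\epsilon=\epsilon_O$.

By Eq.~(\ref{diff}), $\epsilon_O$ is a minimum of affine functions of $\lambda$, and its slope at $c$ is that of the partner:
\begin{align}
\epsilon=\tfrac12d_b^2\,(\lambda-c)+o(\lambda-c).
\end{align}
If $d_b=0$, the tie persists for all $\lambda>c$. This happens only for a null set of $z$, since the lowest state is almost surely unique. Conversely, a tie with $d_b\ne0$ must lie at $\lambda=c$, because any decrease of $\lambda$ makes $y$ lower than $x$. This proves Eq.~(\ref{end}). Together with Eq.~(\ref{measure}) it gives, for $\lambda''>\lambda'\ge0$,
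\begin{align}
\av{\delta(\epsilon)\frac{d_b^2}{2\lambda_b}\one[\lambda'<\lambda_b\le\lambda'']}=\int_{\lambda'<c\le\lambda''}q(z,c)\,d\mu=M_b(\lambda'')-M_b(\lambda').
\end{align}

\section{Derivation of the bounds}

Let $y$ be any local minimum with $\epsilon=U(y)-U(x)\ge0$. Put $v=y-x$ and $G(s)=U(x+sv)-U(x)$, so that $G(0)=G'(0)=G'(1)=0$ and $G(1)=\epsilon$. Integration by parts gives
\begin{align}
G''(0)=6\epsilon+\int_0^1s(1-s)^2G''''\,ds,\qquad G''(1)=-6\epsilon+\int_0^1s^2(1-s)G''''\,ds .
\end{align}
By Eq.~(\ref{chi}), both integrals are at most $X\equiv\chi\sum_bd_b^4/12$. Since $G''(1)\ge0$, we have $6\epsilon\le X$. Moreover, $G''(0)=v\cdot Hv$ and $d_b=\nabla u_b\cdot v$. The Cauchy--Schwarz inequality in the metric $H$ then gives
\begin{align}
\lambda_bd_b^2\le v\cdot Hv\le X+6\epsilon\le2X .
\label{size}
\end{align}
At $\epsilon=0$ this reads $\lambda_bd_b^2\le X$, which is Eq.~(\ref{weight}). The density $dn$ of symmetric double wells in any frequency interval thus obeys
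\begin{align}
dn\le\frac{\varrho\chi}{6}\,dM .
\label{dn}
\end{align}
Integrating over the window gives Eq.~(\ref{n0}).

\textit{Bound (a).} Let $\psi_\alpha$ be the normal modes and $\omega_\alpha$ their frequencies. Then $\omega_b^{-2}=\sum_\alpha\psi_{\alpha b}^2\,\omega_\alpha^{-2}$, and the weights $\psi_{\alpha b}^2$ add up to one over either index. We apply Jensen's inequality to the convex function $r\mapsto\max(\omega_1^2r-1,0)$ and sum over $b$. With $\lambda_1=m\omega_1^2$,
\begin{align}
\int_0^{\omega_1}D\left(\frac{\omega_1^2}{\omega^2}-1\right)d\omega\ge\int_0^{\omega_1}D_L\left(\frac{\omega_1^2}{\omega^2}-1\right)d\omega=\int_0^{\lambda_1}(\lambda_1-\lambda)\,\phi(\lambda)\,d\lambda .
\end{align}
If $\sigma\ge0$, Eq.~(\ref{balance}) gives $\phi(\lambda)\ge M(\lambda)\ge M(\lambda_\tau)$ for $\lambda_\tau\le\lambda\le\lambda_1$, where $\lambda_\tau=m\omega_\tau^2$. The last integral is then at least $M(\lambda_\tau)(\lambda_1-\lambda_\tau)^2/2$. Since $n_0\le\varrho\chi M(\lambda_\tau)/6$, Eq.~(\ref{hessian}) follows. For $D\le A_4\omega^4$ its integral is at most $2A_4\omega_1^5/15$, and $\omega_1^2=5\omega_\tau^2$ gives the constant $5\sqrt5/72<0.16$.

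\textit{Bound (b).} Let $b$ be a core. By Eq.~(\ref{diff}), softening $k_b$ by more than $2E/d_b^2$ makes $y$ lower than $x$, so $\lambda_b-c\le2E/d_b^2$. We also have $\sum_{b'}d_{b'}^4\le d_b^2\ell^2$. Equation (\ref{size}) then gives
\begin{align}
\lambda_b\le\lambda_\ell\equiv\frac{\chi\ell^2}{6},\qquad\lambda_b(\lambda_b-c)\le\frac{4XE}{d_b^4}\le\eta\equiv\frac{\chi\nu E}{3}.
\end{align}
On each line, the second condition confines $\lambda$ to an interval $[c,\lambda_*]$ with $\lambda_*(\lambda_*-c)=\eta$. On this interval,
\begin{align}
\int_c^{\lambda_*}\lambda\,d\lambda=\tfrac12(\lambda_*+c)(\lambda_*-c)\le\eta .
\end{align}
For $c\le\lambda\le\lambda_\ell$ we have $q(z,\lambda)\le q(z,\lambda_\ell)+\int_c^{\lambda_\ell}\max(-\sigma_b,0)\,q\,d\lambda'$. Hence Eq.~(\ref{measure}) yields
\begin{align}
{\rm Prob}(b\text{ is a core})\le\eta\left[\phi_b(\lambda_\ell)+\av{\frac{\max(-\sigma_b,0)}{\lambda_b}\one[\lambda_b\le\lambda_\ell]}\right].
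\end{align}
Averaging over $b$ and using Eq.~(\ref{dictionary}) gives Eq.~(\ref{finite}).

\textit{Bound (c).} The right side of Eq.~(\ref{balance}) has a limit, possibly $+\infty$, as $\lambda\to\infty$. This limit must be zero because $\int\lambda\phi_b\,d\lambda=1$. Thus $M_b(\infty)=-\av{\sigma_b/\lambda_b}$, and Eq.~(\ref{dn}) gives Eq.~(\ref{all}).

\section{Dependence on the parent temperature}

We describe the metabasins by a smooth partition of unity $\vartheta_j$ that does not depend on $(k,h)$. Each $\vartheta_j$ equals one in metabasin $j$, apart from a thin boundary layer. Let $Z_j=\int\vartheta_je^{-U/k_BT_p}dx$ and $Z=\sum_jZ_j$, assumed finite. Given $j$, the glass is described by Eq.~(\ref{U}) on $\Omega=\{\vartheta_j>0\}$, with $V$ replaced by $V-k_BT_p\ln\vartheta_j$ and with $p\propto p_0Z_j/Z$.

Write $u_b^*$ for the value of $u_b$ in the lowest state. For any configuration,
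\begin{align}
\left(\frac{\partial}{\partial k_b}+u_b^*\frac{\partial}{\partial h_b}\right)U=\frac12(u_b-u_b^*)^2-\frac12u_b^{*2}.
\end{align}
The last term cancels between $Z_j$ and $Z$. This gives Eq.~(\ref{parent}) with
\begin{align}
R_b=\big[(u_b-u_b^*)^2\big]_{\rm liquid}-\big[(u_b-u_b^*)^2\big]_j ,
\end{align}
where the square brackets are thermal averages with the weights of $Z$ and $Z_j$.

If $\sigma\ge\sigma_1\ge0$ below $\lambda_1$, Eq.~(\ref{balance}) implies $M\le\phi$ and $d\phi\ge\sigma_1\phi\,d\lambda$. Therefore
\begin{align}
M(\lambda_\tau)\le\phi(\lambda_\tau)\le e^{-\sigma_1(\lambda_1-\lambda_\tau)}\phi(\lambda_1).
\end{align}
Taking $\sigma_1=R_0/2k_BT_p$ and using Eq.~(\ref{dn}) gives Eq.~(\ref{arrhenius}).

\section{Independent oscillators}

For $U=\chi u^4/24+ku^2/2-hu$, a minimum at $u$ has $\lambda=k+\chi u^2/2$ and $h=u(\lambda-\chi u^2/3)$. It is the lowest one when $hu\ge0$. Hence $z=u$, $d\mu=du$ and $c=\chi u^2/3$. At a tie the partner is $-u$, so $d^2=12\lambda/\chi$ and Eq.~(\ref{weight}) is an equality. The set $c=0$ has zero measure, so $M(0)=0$. Equations (\ref{n0}) and (\ref{all}) are therefore equalities too.

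With $u_c=\sqrt{3\lambda/\chi}$, Eqs.~(\ref{dictionary}) and (\ref{main}) give
\begin{align}
f=\frac{2\lambda M'}{\phi}=\frac{u_c\,[q(u_c,\lambda)+q(-u_c,\lambda)]}{\int_{-u_c}^{u_c}q(u,\lambda)\,du}.
\end{align}
The cubic coefficient at the minimum is $\kappa=\chi|u|$. In terms of the joint density $P(\omega,\kappa)$, this ratio is $\kappa_cP(\omega,\kappa_c)/\int P(\omega,\kappa)\,d\kappa$ with $\kappa_c=\omega\sqrt{3m\chi}$. This is the definition of Ref.~\cite{Ji}, applied to modes in the lower well.

Now let $p=g(k)r(h)$, with $r=r_0$ for $|h|\le h_0$. Since $|h|\le\lambda u_c$, only the flat part of $r$ matters when $3\lambda^3\le\chi h_0^2$. In that range,
\begin{align}
\phi(\lambda)=r_0\sqrt{\frac2\chi}\int_{-\lambda/2}^{\lambda}\frac{g(k)\,dk}{\sqrt{\lambda-k}},\qquad M'(\lambda)=r_0\sqrt{\frac{3}{\chi\lambda}}\;g(-\lambda/2).
\label{abel}
\end{align}
Thus $A_4=4\sqrt3\,r_0m^{5/2}\chi^{-1/2}g(0)$, while the density of TLS at frequency $\omega$ is proportional to $g(-m\omega^2/2)$. For $g=g_*e^{\sigma(k-\bar k)}$, these two quantities scale as $e^{-\sigma\bar k}$ and $e^{-\sigma(\bar k+m\omega^2/2)}$. This gives the power law quoted in the main text.

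To verify Eq.~(\ref{iso}), define for $k'>0$
\begin{align}
K(k,k')=\frac{\sqrt{3k'}}{\pi(k+k')\sqrt{k-2k'}}\,\one[k>2k'].
\end{align}
The substitution $k'=k/v$ shows that the term added in Eq.~(\ref{iso}) is $\int_0^\infty K(k,k')(\theta g)(-k')\,dk'$. It is nonnegative and $C^1$, and it vanishes near $k=0$. We use the elementary integral
\begin{align}
\int_a^b\frac{dk}{(k+k')\sqrt{(k-a)(b-k)}}=\frac{\pi}{\sqrt{(a+k')(b+k')}}
\end{align}
with $a=2k'$ and $b=\lambda$, and its limit $\lambda\to\infty$ after multiplication by $\sqrt\lambda$. They give
\begin{align}
\int_0^\lambda\frac{K(k,k')\,dk}{\sqrt{\lambda-k}}=\frac{\one[\lambda>2k']}{\sqrt{\lambda+k'}},\qquad\int_0^\infty K(k,k')\,dk=1 .
\end{align}
The right side of the first identity is exactly the contribution of an oscillator with $k=-k'$ to the integral in Eq.~(\ref{abel}). The added single wells therefore restore the part of $\phi$ lost with the removed double wells, at every $\lambda$ in the range. The second identity shows that $\tilde g$ is normalized. Finally, by Eq.~(\ref{abel}), $M'(\lambda)$ is multiplied by $1-\theta(-\lambda/2)$. Choosing $\theta=1$ on $[-m\omega_\tau^2/2,-m\omega_0^2/2]$ gives $n_0=0$.

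\end{document}
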